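\documentclass[11pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}

\newcommand{\R}{\ensuremath{\mathcal R}}
\newcommand{\RC}{\ensuremath{\mathcal{RC}}}
\newcommand{\N}{\mathbb N}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\w}{\operatorname{w}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\suppt}{\operatorname{suppt}}
\newcommand{\rest}{\restriction}
\newcommand{\subs}{\subseteq}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{question}{Question}

\title{Long segments, retracts and images of compact spaces generated by retractions}
\author{Claude}
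\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \R\ be the class generated from metrizable compacta by limits of continuous inverse sequences of retractions, and let \RC\ be the class obtained when continuous images are allowed too. Kubi\'s proved that a space in \RC\ is Corson compact unless it contains $\omega_1+1$. We show that for every regular cardinal $\kappa$, a space in \RC\ is $\kappa$-Corson unless it contains $\kappa+1$. This fails at every singular cardinal of uncountable cofinality. At a singular cardinal of countable cofinality it holds if $\kappa<\fs$ and fails if $\kappa>\max\{\fb,\fs\}$. We also answer two questions of Kubi\'s in the negative: a retract of a space in \R\ need not belong to \R, and a space in \RC\ need not be a continuous image of a space in \R. Both examples have weight $\aleph_1$ and exist in ZFC.
\end{abstract}

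\section{Introduction}

Start with the metrizable compacta and repeatedly take limits of continuous inverse sequences of retractions. The spaces so obtained form class \R\ of Burke, Kubi\'s and Todor\v cevi\'c \cite{BuKT}. If continuous images may also be taken at any stage, one gets class \RC\ of Kubi\'s \cite{K}. Valdivia compacta belong to \R, and so do their retracts \cite{K} and all compacta with a retractional skeleton \cite{Kskel}. The main theorem of \cite{K} says that a space in \RC\ which is not Corson compact contains a copy of $\omega_1+1$. For continuous images of Valdivia compacta this is due to Kalenda \cite{Ka}.

For an infinite cardinal $\kappa$, let $\Sigma_\kappa(\Delta)$ consist of all $x\in\mathbb R^\Delta$ whose support $\suppt(x)=\{\gamma\colon x(\gamma)\ne0\}$ has size $<\kappa$. A compact space is \emph{$\kappa$-Corson} if it embeds into some $\Sigma_\kappa(\Delta)$. It is \emph{$\kappa$-Valdivia} if it embeds into some $\mathbb R^\Delta$ so that its points in $\Sigma_\kappa(\Delta)$ are dense in it. Corson and Valdivia compacta correspond to $\kappa=\aleph_1$. Thus Kubi\'s's theorem is the case $\kappa=\aleph_1$ of the statement
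\begin{equation}
\text{every space in \RC\ is $\kappa$-Corson or contains a copy of $\kappa+1$.}\tag{$D_\kappa$}
\end{equation}
Below, $\fs$ is the splitting number and $\fb$ is the bounding number.

\begin{main}\label{A}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item[(a)] If $\kappa$ is regular, then $(D_\kappa)$ holds.
\item[(b)] If $\kappa>\cf\kappa>\aleph_0$, then $(D_\kappa)$ fails.
\item[(c)] If $\kappa>\cf\kappa=\aleph_0$, then $(D_\kappa)$ holds when $\kappa<\fs$ and fails when $\kappa>\max\{\fb,\fs\}$.
\end{enumerate}
\end{main}

In particular, if $2^{\aleph_0}<\aleph_\omega$ then $(D_\kappa)$ holds exactly for the regular cardinals. Under Martin's Axiom with $2^{\aleph_0}>\aleph_\omega$ the statement $(D_{\aleph_\omega})$ is true, so it is independent of ZFC. Since $\fs$ and $\fb$ have uncountable cofinality, the only cardinals not covered are those of countable cofinality with $\fs<\kappa<\fb$. There are none when $\fb<\fs^{+\omega}$, and we have not been able to decide $(D_\kappa)$ for them.

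The closest earlier result for $\kappa>\aleph_1$ known to us is due to Bonnet, Kubi\'s and Todor\v cevi\'c \cite[Theorem 2.18]{BoKT}. For uncountable regular $\kappa$, it says that a continuous image of a $\kappa$-Valdivia compact is $\kappa$-Corson provided it has local tightness $<\kappa$, that is, every point in the closure of a set is in the closure of a subset of size $<\kappa$. We prove (a) for a class containing both \RC\ and all these images, and the tightness assumption is weakened to the absence of $\kappa+1$. Little is known about $\kappa$-Corson compacta for singular $\kappa$; see \cite{MPZ}.

The paper \cite{K} ends with two numbered questions. The first asks whether retracts of spaces in \R\ stay in \R, and the second whether continuous images of spaces in \R\ exhaust \RC. The last section answers both.

\begin{main}\label{B}
There is a space in \R\ of weight $\aleph_1$ with a retract that does not belong to \R.
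\end{main}

\begin{main}\label{C}
There is a $0$-dimensional space in \RC\ of weight $\aleph_1$ that is not a continuous image of any space in \R.
\end{main}

For Theorem \ref{C} we strengthen the theorem of \cite{K} on cutting P-points. All our counterexamples rest on one observation: a ladder system space, which is far from being Corson and yet contains no $\omega_1+1$, can be the intersection of a decreasing sequence of Valdivia compacta.

\section{Preliminaries}

Spaces are Hausdorff, maps are continuous, and ordinals carry the order topology. We write $\N=\{1,2,\dots\}$. The one-point compactification of a discrete set $J$ is $A(J)=J\cup\{\infty\}$. Subsets of a set $\Gamma$ are identified with points of $2^\Gamma\subs[0,1]^\Gamma$.

Recall that $\fs$ is the least size of a family $\mathcal S$ of subsets of $\omega$ such that every infinite subset of $\omega$ is split into two infinite parts by a member of $\mathcal S$. The cube $[0,1]^\kappa$ is sequentially compact for $\kappa<\fs$. The cardinal $\fb$ is the least size of a family of increasing functions $\omega\to\omega$ that is not eventually dominated by a single function. See \cite{Bl} for these facts.

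\subsection{Retractive sequences}

Let $\theta$ be a limit ordinal. A \emph{retractive sequence} on a compact space $Y$ is a family $\{r_\al\}_{\al\le\theta}$ of maps $Y\to Y$ such that $r_\theta=\id_Y$, $r_\al r_\beta=r_\beta r_\al=r_\al$ for $\al\le\beta$, and $\al\mapsto r_\al(y)$ is continuous for each $y$. The spaces $Y_\al=r_\al[Y]$, $\al<\theta$, are its \emph{ranges}. By \cite[Section 2.1]{K}, having such a sequence is the same as being the limit of a continuous inverse sequence of retractions between the spaces $Y_\al$. Passing to a closed cofinal set, we may assume that $\theta$ is a regular cardinal.

We use the following facts from \cite[Section 3]{K}. Spaces in \R\ have an ordinal \emph{rank}, and every non-metrizable $Y\in\R$ carries a retractive sequence whose ranges are in \R\ and have smaller rank. Both \R\ and \RC\ contain the Valdivia compacta and are closed under products and finite disjoint sums. Hence a finite union of subspaces from \RC\ is in \RC.

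\begin{lm}\label{joint}
For a retractive sequence, $(y,\al)\mapsto r_\al(y)$ is continuous on $Y\times(\theta+1)$.
\end{lm}

\begin{proof}
Fix a limit ordinal $\delta\le\theta$, $\varphi\in C(Y)$ and $\varepsilon>0$. The functions $\psi r_\gamma$ with $\psi\in C(Y)$ and $\gamma<\delta$ form an algebra separating the points of $r_\delta[Y]$. So $|\varphi-\psi r_\gamma|<\varepsilon$ on $r_\delta[Y]$ for one of them. Then $\|\varphi r_\al-\varphi r_\delta\|\le2\varepsilon$ whenever $\gamma\le\al\le\delta$.
\end{proof}

\subsection{Elementary substructures}

Let $\kappa$ be an uncountable regular cardinal. An elementary substructure $M$ of $H(\chi)$ is \emph{$\kappa$-stable} if $\kappa\in M$ and $M\cap\kappa$ is an ordinal. In that case each element of $M$ of size $<\kappa$ is a subset of $M$.

\begin{thm}[{\cite[Theorem 2.10 and Corollary 2.17]{BoKT}}]\label{bkt}
Let $\kappa$ be an uncountable regular cardinal.
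\begin{enumerate}
\item[(a)] A compact space $K$ is $\kappa$-Corson if and only if, for all large enough $\chi$ and all $\kappa$-stable $M\preceq H(\chi)$ with $K\in M$ and $|M|<\kappa$, the family $C(K)\cap M$ separates the points of $\cl(K\cap M)$.
\item[(b)] Continuous images of $\kappa$-Corson compacta are $\kappa$-Corson.
\end{enumerate}
\end{thm}

Part (a) extends a theorem of Bandlow \cite{Ba}. Part (b) was first proved for successor cardinals in \cite{BM}, and \cite{MPZ} has another proof. It implies that a finite union of $\kappa$-Corson compacta is $\kappa$-Corson. For uncountable regular $\kappa$ the space $\kappa+1$ is not $\kappa$-Corson \cite[Example 7.7]{MPZ}.

\subsection{Maps defined on ordinals}

\begin{lm}\label{curve}
Let $\mu$ be an uncountable regular cardinal.
\begin{enumerate}
\item[(a)] If $\cf\delta=\mu>\w(X)$, then every map $c\colon\delta+1\to X$ is constant on some interval $[\gamma,\delta]$ with $\gamma<\delta$.
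\item[(b)] If $X$ contains no copy of $\mu+1$ and $c\colon\mu+1\to X$ is a map, then $\{\al<\mu\colon c(\al)=c(\mu)\}$ is closed and unbounded in $\mu$.
\item[(c)] If a product of fewer than $\mu$ spaces contains a copy of $\mu+1$, then so does one of the factors.
\end{enumerate}
\end{lm}

\begin{proof}
For (a), apply continuity to each member of a base at $c(\delta)$.

For (b), suppose the set is bounded. Discarding an initial interval, we may assume it is empty. Then each fiber $c^{-1}(c(\al))$ with $\al<\mu$ is bounded in $\mu$. Hence $c$ is one-to-one on $C\cup\{\mu\}$ for some closed unbounded $C\subs\mu$, and this gives a copy of $\mu+1$.

Part (c) follows from (b), since fewer than $\mu$ closed unbounded sets have a common point.
\end{proof}

\section{Some spaces in classes \RC\ and \R}

Let $H_1\supseteq H_2\supseteq\dots$ be compact spaces with intersection $H$. We say that maps $g_k\colon H_k\to H$ \emph{approximate the identity} if
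$$\sup_{x\in H_k}|\varphi(g_k(x))-\varphi(x)|\to0\quad\text{for every }\varphi\in C(H_1).$$
In a subspace of a product, this can be checked one coordinate at a time. The next lemma is a topological relative of Pe\l czy\'nski's theorem \cite{Pe} on the bounded approximation property.

\begin{lm}\label{tel}
Suppose all $H_k$ belong to \R\ (respectively, \RC) and there are maps $g_k\colon H_k\to H$ approximating the identity. Then $H$ is a retract of a space in \R\ (respectively, \RC) of weight at most $\w(H_1)+\aleph_0$. In both cases $H\in\RC$.
\end{lm}

\begin{proof}
Let $T=(\{0\}\times H)\cup\bigcup_k(\{1/k\}\times H_k)$. The maps $r_k(t,x)=(\max\{t,1/k\},x)$ form a retractive sequence on $T$ with ranges $H_1\oplus\dots\oplus H_k$. The assignment $(1/k,x)\mapsto(0,g_k(x))$ extends the identity of $\{0\}\times H$ to a continuous retraction.
\end{proof}

We now describe a variant of the classical ladder system space (compare \cite{Po}). Fix an uncountable regular cardinal $\lam$ and let $S=\{\delta<\lam\colon\cf\delta=\omega\}$. For each $\delta\in S$ choose an increasing cofinal sequence $\eta_\delta\colon\omega\to\delta$. Let $N$ be the set of finite initial segments of these sequences, and let $\Gamma$ be the disjoint union of $N$ and $S$. For $s\in N$ put
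$$[s]=\{\delta\in S\colon s\subs\eta_\delta\},\qquad p_s=\{s\}\cup[s],\qquad \Gamma_s=\{t\in N\colon s\subs t\}\cup[s].$$
Define the following subsets of $2^\Gamma$, where $k\in\N$:
\begin{align*}
E&=\{\emptyset\}\cup\{\{\delta\}\colon\delta\in S\}\cup\{p_s\colon s\in N\},\\
W_k&=\{p_s\colon|s|<k\}\cup\bigcup_{|s|=k}\mathcal P(\Gamma_s).
\end{align*}
A family of sets is \emph{hereditary} if it is closed under taking subsets.

\begin{lm}\label{ladder}
\begin{enumerate}
\item[(a)] The sets $W_k$ are closed and decreasing, and $\bigcap_kW_k=E$.
\item[(b)] For each $k$ there is a homeomorphism $\Phi_k$ of $2^\Gamma$ which fixes $\emptyset$ and makes $\Phi_k[W_j]$ hereditary for all $j\le k$. In particular, $W_k$ is Valdivia compact.
\item[(c)] Each $\gamma\in\Gamma$ belongs to only countably many members of $E$, and $E$ contains no copy of $\omega_1+1$.
\item[(d)] $E$ is not $\lam$-Corson.
\item[(e)] If $\lam=\omega_1$, then countable subsets of $E$ have countable closures.
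\end{enumerate}
\end{lm}

\begin{proof}
(a) The sets $\Gamma_s$ with $s$ of a fixed length are pairwise disjoint, and $p_s\subs\Gamma_s$. So $W_k$ is closed, and clearly $E\subs W_{k+1}\subs W_k$. If $A\in\bigcap_kW_k$ is none of the $p_s$, then $A\subs\Gamma_s$ for arbitrarily long $s$. Hence $A$ misses $N$ and has at most one element.

(b) Let $\Phi_k(A)$ be the sum modulo $2$ of $A$ and all the sets $[s]$ with $s\in A\cap N$ and $|s|<k$. Each $\delta\in S$ lies in exactly $k$ of the sets $[s]$ with $|s|<k$, so $\Phi_k$ is a well defined continuous involution. It preserves each $\mathcal P(\Gamma_s)$ and sends $p_s$ to $\{s\}$ for $|s|<k$. Thus $\Phi_k[W_j]$ is hereditary for $j\le k$. Finite sets are dense in a hereditary family, so $W_k$ is Valdivia.

(c) The only member of $E$ containing $s\in N$ is $p_s$. The members containing $\delta\in S$ are $\{\delta\}$ and the points $p_{\eta_\delta\rest n}$, which converge to $\{\delta\}$. So the third Cantor--Bendixson derivative of $E$ is empty.

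(d) Suppose $e\colon E\to\Sigma_\lam(\Delta)$ is an embedding. After a translation, $e(\emptyset)=0$. Pick $\gamma_\delta\in\suppt e(\{\delta\})$ for each $\delta\in S$. Every neighborhood of $\emptyset$ contains all but finitely many $\{\delta\}$, so $\delta\mapsto\gamma_\delta$ is countable-to-one. By continuity, $\gamma_\delta\in\suppt e(p_{s_\delta})$ for some finite initial segment $s_\delta$ of $\eta_\delta$. By the pressing down lemma, $s_\delta$ equals a fixed $s$ for stationarily many $\delta$. Then $|\suppt e(p_s)|\ge\lam$, a contradiction.

(e) Let $C\subs E$ be countable. If $\{\delta\}\in\cl C\setminus C$, then $C$ contains infinitely many points $p_{\eta_\delta\rest n}$. So $\delta$ is at most the supremum of the entries of all $s$ with $p_s\in C$, which is a countable ordinal.
\end{proof}

\section{Main results}

\subsection{The dichotomy at regular cardinals}

The proof of the next lemma follows the plan of \cite[Theorem 4.3]{K}, and its last step comes from Bandlow's argument as presented in \cite[Lemma 2.14]{BoKT}. No retractions appear in the statement, which will matter in Section \ref{retracts}.

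\begin{lm}\label{key}
Let $\kappa$ and $\theta$ be infinite regular cardinals with $\kappa>\aleph_0$. Let $h\colon L\times(\theta+1)\to X$ be a map, where $L$ and $X$ are compact, and write $h_\al=h(\cdot,\al)$. Assume that
\begin{enumerate}
\item[(i)] $K_\al=h_\al[L]$ is $\kappa$-Corson for each $\al<\theta$;
\item[(ii)] if $\theta\ge\kappa$, then each $y\in L$ satisfies $h_\al(y)=h_\theta(y)$ for unboundedly many $\al<\theta$.
\end{enumerate}
Then $K=h_\theta[L]$ is $\kappa$-Corson.
\end{lm}

\begin{proof}
Fix embeddings $e_\al\colon K_\al\to\Sigma_\kappa(\Delta)$ for $\al<\theta$. Take a large $\chi$ and $M$ as in Theorem \ref{bkt}(a). By elementarity, $M$ contains objects with all the listed properties for the same $K$. So we may assume that $h$ and the sequence $\langle e_\al\rangle_{\al<\theta}$ are in $M$.

Put $L_M=\cl(L\cap M)$ and $\delta=\sup(M\cap\theta)$. We claim that $h_\delta=h_\theta$ on $L_M$. If $\theta<\kappa$, then $\delta=\theta$. Otherwise, for $y\in L\cap M$ the ordinals from (ii) are cofinal in $\delta$, so $h_\delta(y)=h_\theta(y)$. The claim follows by continuity.

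Fix distinct points $x_0,x_1$ of $\cl(K\cap M)=h_\theta[L_M]$ and disjoint neighborhoods $V_0,V_1$ of them in $K$. For $i<2$ put
$$A_i=L_M\cap h_\theta^{-1}(x_i),\qquad B_i=L_M\setminus h_\theta^{-1}[V_i],$$
where the $V_i$ are taken open. The compact sets $h_\delta[A_i]$ and $h_\delta[B_i]$ are disjoint. Hence there is $\al\in M\cap\theta$ with $h_\al[A_i]\cap h_\al[B_i]=\emptyset$ for both $i$.

These sets lie in $\cl(K_\al\cap M)$. The coordinates of $e_\al$ indexed by $\Delta\cap M$ separate the points of this closure, because $M$ is $\kappa$-stable. By the Stone--Weierstrass theorem there is $\psi_i\in C(K_\al)\cap M$ which is negative on $h_\al[A_i]$ and positive on $h_\al[B_i]$. The compact set
$$G_i=\{h_\theta(y)\colon y\in L,\ \psi_i(h_\al(y))\le0\}$$
belongs to $M$ and contains $x_i$. Each point of $G_i\cap M$ has a witness $y\in L\cap M$. This witness is not in $B_i$, so $G_i\cap M\subs V_i$.

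Thus $G_0\cap G_1\cap M=\emptyset$, and so $G_0\cap G_1=\emptyset$ by elementarity. An Urysohn function for $G_0$ and $G_1$ chosen in $M$ separates $x_0$ from $x_1$. Now apply Theorem \ref{bkt}(a).
\end{proof}

For uncountable regular $\kappa$, let $\RC_\kappa$ be the class defined like \RC\ but starting from all $\kappa$-Corson compacta. Clearly $\RC\subs\RC_\kappa$.

\begin{thm}\label{dich}
Let $\kappa$ be an uncountable regular cardinal and let $X\in\RC_\kappa$. Then $X$ is $\kappa$-Corson if and only if it contains no copy of $\kappa+1$.
\end{thm}

\begin{proof}
Only sufficiency needs a proof. Let $\mathcal K$ be the class of compacta all of whose continuous images are $\kappa$-Corson or contain $\kappa+1$. It is closed under continuous images, and it contains the $\kappa$-Corson compacta by Theorem \ref{bkt}(b).

Suppose $Y$ has a retractive sequence $\{r_\al\}_{\al\le\theta}$, with $\theta$ regular and with ranges in $\mathcal K$. Let $f\colon Y\to X$ be a surjection, where $X$ contains no $\kappa+1$. The function $h(y,\al)=f(r_\al(y))$ is continuous by Lemma \ref{joint}. It satisfies (i) of Lemma \ref{key} because $Y_\al\in\mathcal K$, and it satisfies (ii) by Lemma \ref{curve}(b). So $X$ is $\kappa$-Corson. Hence $Y\in\mathcal K$, and therefore $\RC_\kappa\subs\mathcal K$.
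\end{proof}

An infinite Corson compact contains $\omega+1$, and so does $\omega_1+1$. Hence $(D_{\aleph_0})$ follows from $(D_{\aleph_1})$, and Theorem \ref{A}(a) is proved. The following standard decomposition shows that Theorem \ref{dich} covers the spaces of \cite[Theorem 2.18]{BoKT}.

\begin{prop}
For uncountable regular $\kappa$, every $\kappa$-Valdivia compact belongs to $\RC_\kappa$.
\end{prop}

\begin{proof}
Let $D=Y\cap\Sigma_\kappa(\Delta)$ be dense in a compact set $Y\subs\mathbb R^\Delta$. We use induction on $|\Delta|$, the case $|\Delta|<\kappa$ being trivial. Call $T\subs\Delta$ \emph{good} if $y\cdot\mathbf 1_T\in\cl\{d\in D\colon\suppt(d)\subs T\}$ for all $y\in Y$. Unions of chains of good sets are good.

Given an infinite $T$, choose at most $|T|$ points of $D$ whose restrictions to $T$ are dense in the projection of $Y$. Add their supports to $T$, and repeat this $\omega$ times. The result is good. It has size $<\kappa$ if $|T|<\kappa$, and size $|T|$ otherwise. So $\Delta$ is the union of a continuous chain of good sets of smaller size. Multiplication by their characteristic functions is a retractive sequence, and the inductive hypothesis applies to its ranges.
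\end{proof}

We shall need a local form of the case $\kappa=\aleph_1$.

\begin{cor}\label{local}
Let $O$ be an open subset of a space $Y\in\RC$, and let $g\colon O\to K$ be a map into a compact space containing no $\omega_1+1$. Then $g[H]$ is Corson for every compact $H\subs O$.
\end{cor}

\begin{proof}
Regard $K$ as a subset of a Tikhonov cube. Choose a map $\varphi\colon Y\to[0,1]$ which equals $1$ on $H$ and whose closed support lies in $O$. Then $y\mapsto(\varphi(y),\varphi(y)g(y))$, extended by zero, maps $Y$ into the cone $\{(t,tx)\colon t\in[0,1],\ x\in K\}$. By Lemma \ref{curve}(a), applied to the first coordinate, the cone contains no $\omega_1+1$. So the image of $Y$ is Corson, and it contains a copy of $g[H]$.
\end{proof}

\subsection{Singular cardinals}

In this subsection $\kappa$ is singular and $\theta=\cf\kappa$. We fix a strictly increasing sequence $\langle\lam_\beta\rangle_{\beta<\theta}$ of regular cardinals, cofinal in $\kappa$, with $\lam_0>\theta$.

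\begin{thm}
If $\theta=\omega$ and $\kappa<\fs$, then $(D_\kappa)$ holds.
\end{thm}

\begin{proof}
Suppose $X\in\RC$ is not $\kappa$-Corson and contains no $\kappa+1$. By Theorem \ref{dich}, $X$ is $\kappa^+$-Corson and there are embeddings $c_n\colon\lam_n+1\to X$ for all $n$. The union of their ranges has size $\kappa$, so its closure has weight at most $\kappa$. We regard this closure as a subspace of $[0,1]^\kappa$. Since $\kappa<\fs$, after passing to a subsequence the points $c_n(\lam_n)$ converge to some $p\in X$.

For $n\ge1$, the first $\lam_{n-1}$ coordinates of $c_n$ are constant on a final interval of $\lam_n+1$. Recursively choose a closed subinterval of it, of type $\lam_{n-1}+1$, whose image $C_n$ misses $p$ and all earlier $C_m$. This is possible because fewer than $\lam_n$ points have to be avoided. Every neighborhood of $p$ contains all but finitely many $C_n$. Hence $\{p\}\cup\bigcup_nC_n$ is the one-point compactification of $\bigoplus_n(\lam_n+1)$, which is homeomorphic to $\kappa+1$. This is a contradiction.
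\end{proof}

Let $\Gamma^\beta$, $E^\beta$ and $W^\beta_k$ be the objects of Lemma \ref{ladder} for $\lam=\lam_\beta$. Both counterexamples below contain the following product.

\begin{lm}\label{prod}
The space $P=\prod_{\beta<\theta}E^\beta$ is not $\kappa$-Corson.
\end{lm}

\begin{proof}
Let $e\colon P\to\mathbb R^\Delta$ be an embedding. We build a point of $P$ in $\theta$ steps, fixing finitely many coordinates at each step.

At step $\xi$, fewer than $\theta$ coordinates have been fixed. So the set of points with the prescribed coordinates contains a copy of $E^\beta$ for some $\beta\ge\xi$. By Lemma \ref{ladder}(d), this set has a point $y$ with $|\suppt e(y)|\ge\lam_\beta$. For each $\gamma\in\suppt e(y)$ there is a finite $F\subs\theta$ such that $\gamma\in\suppt e(y')$ whenever $y'\rest F=y\rest F$. Since $\lam_\beta>\theta$ is regular, one set $F$ works for $\lam_\beta$ many $\gamma$. Fix the coordinates in $F$ to be those of $y$.

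Any $x\in P$ that obeys all these choices has $|\suppt e(x)|\ge\kappa$.
\end{proof}

\begin{thm}
If $\theta=\omega$ and $\kappa>\max\{\fb,\fs\}$, then $(D_\kappa)$ fails.
\end{thm}

\begin{proof}
We may assume $\lam_0>\max\{\fb,\fs\}$. Take a splitting family $\mathcal S$ of size $\fs$, and define $d_n\in2^{\mathcal S}$ by $d_n(A)=1$ if and only if $n\in A$. The sequence $\langle d_n\rangle$ has no convergent subsequence. Take an unbounded family $\mathcal H$ of increasing functions with $|\mathcal H|=\fb$. Put $\Omega=(2^{\mathcal S})^{\mathcal H}$ and $J=\{(n,j)\colon n<j<\omega\}$. For $(n,j)\in J$ let
$$Z_{n,j}=\{z\in\Omega\colon z(h)=d_n\text{ whenever }h(n)\ge j\}.$$
This is a Cantor cube or a point. Let $\pi_{n,j}\colon\Omega\to Z_{n,j}$ overwrite the relevant coordinates with $d_n$. For fixed $n$, any given coordinate is left unchanged by $\pi_{n,j}$ once $j$ is large.

Define a closed subspace of $A(J)\times\Omega\times\prod_m2^{\Gamma^m}$ by
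$$X=(\{\infty\}\times\Omega\times P)\cup\bigcup_{(n,j)\in J}X_{n,j},$$
where
$$X_{n,j}=\{(n,j)\}\times Z_{n,j}\times W^0_j\times\dots\times W^n_j\times\{\emptyset\}\times\{\emptyset\}\times\cdots.$$
By Lemma \ref{prod}, $X$ is not $\kappa$-Corson.

\emph{$X$ belongs to \RC.} Let $r_m$ replace the coordinates in $2^{\Gamma^l}$, $l>m$, with $\emptyset$. These maps form a retractive sequence on $X$, so it suffices to show $r_m[X]\in\RC$. For $k>m$ let $H_k$ be the disjoint union of the finitely many sets $r_m[X_{n,j}]$ with $j<k$ and of
$$H_k'=\bigl(\{\infty\}\cup\{(n,j)\colon j\ge k\}\bigr)\times\Omega\times W^0_k\times\dots\times W^m_k\times\{\emptyset\}\times\cdots.$$
The spaces $H_k$ belong to \R\ and decrease to $r_m[X]$. Define $g_k\colon H_k\to r_m[X]$ to be the identity outside $H'_k$, and put $g_k(a,z,w)=((m,k),\pi_{m,k}(z),w)$ on $H_k'$. These maps approximate the identity, so Lemma \ref{tel} applies.

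\emph{$X$ contains no $\kappa+1$.} Suppose $c\colon\kappa+1\to X$ is an embedding, and write $c(\lam_i)=(a_i,z_i,w_i)$. By Lemma \ref{curve}(a), the fiber of $X$ over $(a_i,z_i)$ contains a copy of $\lam_i+1$. By Lemmas \ref{curve}(c) and \ref{ladder}(c), $P$ contains no such copy. So $a_i=(n_i,j_i)\in J$, and comparing weights gives $n_i\ge i$.

Choose $h\in\mathcal H$ with $h(i)\ge j_i$ for infinitely many $i$. For these $i$ we have $h(n_i)\ge j_i$, so $z_i(h)=d_{n_i}$. Thus $\langle z_i\rangle$ does not converge, although $c(\lam_i)\to c(\kappa)$. This is a contradiction.
\end{proof}

\begin{thm}
If $\theta>\omega$, then $(D_\kappa)$ fails.
\end{thm}

\begin{proof}
We first choose a Cantor cube $Q$ of weight at most $\theta$ and distinct points $d_\beta\in Q$, $\beta<\theta$, with the following property.
\begin{itemize}
\item[$(*)$] There is no map $u\colon\kappa+1\to Q$ such that $u(\lam_\xi)\in\{d_\beta\colon\beta\ge\xi\}$ for unboundedly many $\xi<\theta$.
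\end{itemize}
If $\theta\le2^\nu$ for some $\nu<\theta$, take any distinct points of $Q=2^\nu$. Then $(*)$ holds by Lemma \ref{curve}(a). Otherwise $\theta$ is strongly inaccessible, so the family $\mathcal A$ of its countable subsets has size $\theta$. In this case take $Q=2^{\mathcal A}$, with $d_\beta(A)=1$ if and only if $\beta\in A$. No one-to-one sequence of points $d_\beta$ converges, while $\kappa+1$ is sequentially compact. So $(*)$ holds again.

For $\beta<\theta$ and $i\in\N$ define compact subsets of $[0,1]^{\Gamma^\beta}$ by
$$V^\beta_i=\bigcup_{k\le i}[0,k/i]\cdot W^\beta_k,\qquad V^\beta_\infty=[0,1]\cdot E^\beta.$$
Each $V_i^\beta$ with $i$ finite is in \RC, being a finite union of images of Valdivia compacta. These sets decrease to $V^\beta_\infty$. Indeed, if $tA\ne0$ lies in $V^\beta_i$, then $A\in W_k^\beta$ for some $k\ge ti$. All the sets are closed under multiplication by scalars from $[0,1]$, and
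\begin{equation}\label{scale}
\tfrac n{n+1}V^\beta_i\subs V^\beta_{i+1}\quad\text{for }n\le i<\infty.
\end{equation}
By Lemma \ref{ladder}(c), each nonzero point of $V^\beta_\infty$ has a metrizable neighborhood. So $V^\beta_\infty$ contains no copy of $\omega_2+1$.

Let $\Omega=Q^{\N}$. For $z\in\Omega$ put $i_\beta(z)=\min\{i\colon z_i=d_\beta\}$, with $\min\emptyset=\infty$. Define
$$X=\Bigl\{(z,x)\in\Omega\times\prod_{\beta<\theta}[0,1]^{\Gamma^\beta}\colon x_\beta\in V^\beta_{i_\beta(z)}\text{ for all }\beta<\theta\Bigr\}.$$
The condition for $\beta$ is the conjunction over $n\in\N$ of the closed conditions $x_\beta\in V^\beta_{\min\{n,i_\beta(z)\}}$, so $X$ is compact. It contains a copy of $P$, so it is not $\kappa$-Corson.

\emph{$X$ belongs to \RC.} For $\al\le\theta$ and a finite partial function $\sigma$ from $\N$ to $Q$, put
$$X^\sigma_\al=\{(z,x)\in X\colon\sigma\subs z\text{ and }x_\beta=0\text{ for }\beta\ge\al\}.$$
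We show by induction on $\al$ that $X^\sigma_\al\in\RC$ for all $\sigma$. The space $X^\sigma_0$ is a Cantor cube. For limit $\al$, the truncations of $x$ form a retractive sequence with ranges $X^\sigma_\beta$, $\beta<\al$.

For the successor step, view $X^\sigma_{\al+1}$ as a subset of $X^\sigma_\al\times[0,1]^{\Gamma^\al}$. For $n$ above the domain of $\sigma$, let $H_n$ be the subset of this product given by $x_\al\in V^\al_{\min\{n,i_\al(z)\}}$. Then
$$H_n=(X^\sigma_\al\times V^\al_n)\cup\bigcup_{i<n}\bigl(X_\al^{\sigma\cup\{(i,d_\al)\}}\times V^\al_i\bigr),$$
where a term is omitted if its superscript is not a function. So the spaces $H_n$ belong to \RC, and they decrease to $X^\sigma_{\al+1}$. Define
$$g_n(z,x)=\Bigl((z_1,\dots,z_{n-1},d_\al,z_n,z_{n+1},\dots),\ \tfrac n{n+1}x\Bigr).$$
Inserting $d_\al$ changes $i_\al$ to $\min\{n,i_\al(z)\}$. For $\beta<\al$, it increases $i_\beta$ by one if $n\le i_\beta(z)<\infty$, and leaves it unchanged otherwise. By (\ref{scale}), $g_n$ maps $H_n$ into $X^\sigma_{\al+1}$. The maps $g_n$ approximate the identity, so Lemma \ref{tel} completes the induction.

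\emph{$X$ contains no $\kappa+1$.} Suppose $c\colon\kappa+1\to X$ is an embedding, and let $z^\xi$ be the $\Omega$-coordinate of $c(\lam_\xi)$. By Lemma \ref{curve}(a), the fiber $\prod_\beta V^\beta_{i_\beta(z^\xi)}$ contains a copy of $\lam_\xi+1$. By Lemma \ref{curve}(c), so does one of its factors. Since $\lam_\xi\ge\omega_2$, the index $\beta$ of that factor satisfies $i_\beta(z^\xi)<\infty$. Comparing weights gives $\beta\ge\xi$.

As $\theta$ is regular and uncountable, there is a single $i\in\N$ such that $z^\xi_i\in\{d_\beta\colon\beta\ge\xi\}$ for unboundedly many $\xi$. The $i$-th coordinate of the $\Omega$-part of $c$ now violates $(*)$.
\end{proof}

This completes the proof of Theorem \ref{A}.

\subsection{Separation of $\omega$-bounded open sets}

A subset $U$ of a compact space is \emph{$\omega$-bounded} if it contains the closure of each of its countable subsets.

\begin{thm}\label{sep}
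In a space from class \R, disjoint $\omega$-bounded open sets have disjoint closures.
\end{thm}

\begin{proof}
Let $U\subs Y$ be open and $\omega$-bounded, and let $\{r_\al\}_{\al\le\theta}$ be a retractive sequence on $Y$. We claim that $r_\al[U]\subs U$ for all large $\al<\theta$.

Suppose not. If $x\in U$ and $r_\al(x)\notin U$, then $r_\gamma(x)$ has the same two properties for all large $\gamma<\theta$. So we can choose $\al_0<\al_1<\dots$ below $\theta$ and points $x_n\in U\cap Y_{\al_{n+1}}$ with $r_{\al_n}(x_n)\notin U$. Let $\delta=\sup_n\al_n$ and let $x$ be a cluster point of $\langle x_n\rangle$. Then $x\in U$ and $r_\delta(x)=x$. By Lemma \ref{joint}, $x$ is also a cluster point of $\langle r_{\al_n}(x_n)\rangle$. This is impossible because $U$ is open, and the claim follows.

Now let $Y\in\R$ be a counterexample of least rank, witnessed by $U_0$, $U_1$ and a point $y\in\cl U_0\cap\cl U_1$. In a metrizable compact space $\omega$-bounded sets are closed, so $Y$ is not metrizable. Take a retractive sequence with ranges of smaller rank, and $\al<\theta$ with $r_\al[U_i]\subs U_i$ for both $i$. Then $r_\al(y)$ lies in the closures of both $U_0\cap Y_\al$ and $U_1\cap Y_\al$. So $Y_\al$ is a counterexample of smaller rank.
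\end{proof}

A cutting P-point is a point $p$ such that $Y=A\cup B$ for closed sets $A,B$ with $A\cap B=\{p\}$, where $p$ is a non-isolated P-point of each. Applying Theorem \ref{sep} to $A\setminus\{p\}$ and $B\setminus\{p\}$ shows that spaces in \R\ have no such points. This recovers \cite[Theorem 4.5]{K} without forcing.

\section{Retracts and continuous images}

In this section $\Gamma$, $E$ and $W_k$ are the objects of Lemma \ref{ladder} for $\lam=\omega_1$.

\subsection{A retract outside class \R}\label{retracts}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\ell=[-1,1]\times\{\emptyset\}$, and define a subspace of $[-1,1]\times2^\Gamma$ by
$$X=\ell\cup([-1,0]\times E)\cup\bigcup_{j\in\N}([-1,-1/j]\times W_j).$$
It is the intersection of the decreasing compact sets
$$H_k=\ell\cup([-1,0]\times W_k)\cup\bigcup_{j<k}([-1,-1/j]\times W_j).$$
By Lemma \ref{ladder}(b), $\id\times\Phi_k$ carries $H_k$ onto a set whose section over each $t\in[-1,1]$ is hereditary. So $H_k$ is Valdivia compact. The maps $g_k(t,A)=(\max\{t-1/k,-1\},A)$ send $H_k$ into $X$ and approximate the identity. By Lemma \ref{tel}, $X$ is a retract of a space in \R\ of weight $\aleph_1$.

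It remains to show that $X\notin\R$. Put $q=(0,\emptyset)$, and let $\tau$ denote the first coordinate. For a closed set $Y\subs X$ let $L(Y)=Y\cap(\{0\}\times E)$. Call $Y$ \emph{thick} if it contains a neighborhood of $q$ in $\ell$ and $L(Y)$ is not Corson. The space $X$ is thick, and no thick space is metrizable. By induction on rank, it suffices to prove the following: if $Y$ is thick and $\{r_\al\}_{\al\le\theta}$ is a retractive sequence on $Y$ with $\theta$ regular, then some range $Y_\al$ is thick.

Choose $\varepsilon>0$ with $I=[-\varepsilon,\varepsilon]\times\{\emptyset\}\subs Y$. After discarding an initial part of the sequence, we have
$$\tau r_\al(-\varepsilon,\emptyset)<0<\tau r_\al(\varepsilon,\emptyset)\quad\text{for all }\al.$$
In particular $r_\al(\varepsilon,\emptyset)\in\ell$. Since $r_\al[I]$ is connected and $2^\Gamma$ is totally disconnected, $r_\al[I]$ is a subinterval of $\ell$ with $q$ in its interior. Thus $Y_\al$ contains a neighborhood of $q$ in $\ell$, and $r_\al(q)=q$.

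Suppose that $L(Y_\al)$ is Corson for every $\al<\theta$, and put $L=L(Y)$. The set $L_\al=\{y\in L\colon\tau r_\al(y)=0\}$ is a $G_\delta$ subset of $L$ containing $q$. By Lemma \ref{ladder}(c) and (e), $L\setminus L_\al$ is countable and has countable closure. Since $r_\al[L_\al]\subs L(Y_\al)$, the space $r_\al[L]$ is the union of a Corson compact and a countable compact set. Hence it is Corson.

If $\theta>\omega$ and $y\in L$, then Lemma \ref{curve}(a) shows that $r_\al(y)\in\{0\}\times E$ for all large $\al$. By Lemma \ref{curve}(b), $r_\al(y)=y$ for unboundedly many $\al$. So Lemma \ref{key} applies with $\kappa=\aleph_1$ and $h_\al=r_\al\rest L$. It shows that $L$ is Corson, a contradiction.
\end{proof}

\subsection{A space in \RC\ with no preimage in \R}

We need two auxiliary spaces. First, let $F_k=\{\emptyset\}\cup\{p_s\colon|s|\le k\}$. This is the one-point compactification of a discrete set. Put
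$$G^0_k=\{-1/k\}\times F_k,\qquad G^1_k=\{1/k\}\times W_k,$$
$$Z^i=(\{0\}\times E)\cup\bigcup_kG^i_k,\qquad Z=Z^0\cup Z^1.$$
Let $r_k$ fix the points $(t,A)\in Z$ with $|t|\ge1/k$, and send every other point $(t,A)$ to $(1/k,A)$. These maps form a retractive sequence whose ranges are finite sums of Valdivia compacta, so $Z\in\R$. The set $Z^0$ is the closure of $\bigcup_kG^0_k$. It contains a copy of $E$, so it is not Corson. It lies in $[-1,0]\times E$, so it contains no $\omega_1+1$.

Second, fix a dense set $I\subs\mathbb R$ of size $\aleph_1$. Let $D\subs2^I$ be the double arrow space of all initial segments of $I$, and put $d_t=I\cap(-\infty,t]$ for $t\in I$. The space $D$ is compact and first countable, so it contains no $\omega_1+1$. The points $d_t$ form a copy of $I$ with the Sorgenfrey topology. Every uncountable set of them is therefore separable and not second countable. Since separable subspaces of Corson compacta are second countable, a Corson compact subset of $D$ contains only countably many $d_t$.

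\begin{proof}[Proof of Theorem \ref{C}]
Regard $Z\times D$ as a subspace of $2^{\omega_1}$. For $p\in2^{\omega_1}$ and $\al\le\omega_1$, let $p|\al$ be $p$ with all coordinates $\xi\ge\al$ replaced by $0$. Let $\Lambda$ consist of two copies $\{\al^i\colon\al\le\omega_1\}$, $i<2$, of $\omega_1+1$, with the top points identified to a single point $*$. Put
$$T^i=\{(\al^i,p|\al)\colon\al\le\omega_1,\ p\in Z^i\times D\},\qquad T=T^0\cup T^1\subs\Lambda\times2^{\omega_1}.$$
Each $T^i$ is compact, being an image of $(\omega_1+1)\times Z^i\times D$. The maps $(\al^i,x)\mapsto(\min\{\al,\beta\}^i,x|\beta)$ form a retractive sequence on $T^i$ with metrizable ranges. Hence $T\in\RC$. The fiber of $T$ over $*$ is $Z\times D$.

Define a closed subspace of $T\times A(I)$ by
$$X=(T\times\{\infty\})\cup\bigcup_{t\in I}Z_t,\qquad Z_t=\{*\}\times(Z\times\{d_t\})\times\{t\}.$$
It is $0$-dimensional and has weight $\aleph_1$. Enumerate $I=\{t_\xi\colon\xi<\omega_1\}$, and let $r_\al$ change the last coordinate from $t_\xi$ to $\infty$ whenever $\xi\ge\al$. This is a retractive sequence on $X$ with $r_0[X]\cong T$ and $r_{\al+1}[X]\cong r_\al[X]\oplus Z$. By induction on $\al\le\omega_1$, we get $X\in\RC$.

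Suppose $Y\in\R$ and $f\colon Y\to X$ is a surjection. Let $f_1\colon Y\to\Lambda$ and $f_2\colon Y\to2^{\omega_1}$ be the first two coordinates of $f$. The sets $U_i=f_1^{-1}[\{\al^i\colon\al<\omega_1\}]$ are disjoint, open and $\omega$-bounded. By Theorem \ref{sep}, there is a map $b\colon Y\to[0,1]$ which equals $i$ on $U_i$. On $Y_*=Y\setminus(U_0\cup U_1)$, write $f_2=(\zeta,\sigma)$ with $\zeta\colon Y_*\to Z$ and $\sigma\colon Y_*\to D$. For $i<2$ and $k\in\N$ put
$$O^i_k=\{y\in Y_*\colon\zeta(y)\in G^i_k,\ b(y)\ne i\}.$$

We claim that $O^i_k$ is open in $Y$ and $\sigma$-compact. Choose a clopen set $C\subs2^{\omega_1}$ whose trace on $Z\times D$ is $G^i_k\times D$. It is determined by the coordinates below some $\gamma<\omega_1$. The set
$$B=\{y\in Y\colon f_2(y)\in C\text{ and }f_1(y)=\al^j\text{ for some }\gamma<\al\le\omega_1,\ j<2\}$$
is clopen. It misses $U_{1-i}$, because $C$ misses $Z^{1-i}\times D$, and hence $p|\al\notin C$ for $p\in Z^{1-i}\times D$ and $\al>\gamma$. Since $b=i$ on $U_i$, we get $O^i_k=\{y\in B\colon b(y)\ne i\}$. This proves the claim.

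By Corollary \ref{local}, each $\sigma[O^i_k]$ is a countable union of Corson compacta, so it contains only countably many $d_t$. Fix $t\in I$ such that $d_t$ lies in none of the sets $\sigma[O^i_k]$. The set $Y_t=f^{-1}[Z_t]$ is clopen in $Y$, and $\zeta$ maps it onto $Z$. By the choice of $t$,
$$y\in Y_t\text{ and }\zeta(y)\in G^i_k\quad\Longrightarrow\quad b(y)=i.$$
Hence $\zeta$ maps the open set $\{y\in Y_t\colon b(y)<1\}$ into $Z^0$. The image of its compact subset $\{y\in Y_t\colon b(y)=0\}$ contains every $G^0_k$, so this image is all of $Z^0$. By Corollary \ref{local}, $Z^0$ is Corson, which is a contradiction.
\end{proof}

We close with the case left open by Theorem \ref{A}, and with a question prompted by the use of connectedness in the proof of Theorem \ref{B}.

\begin{question}
Does $(D_\kappa)$ hold when $\cf\kappa=\aleph_0$ and $\fs<\kappa<\fb$?
\end{question}

\begin{question}
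Does every retract of a $0$-dimensional space in \R\ belong to \R?
\end{question}

\end{document}
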